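\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}
\renewcommand{\theequation}{e\,\arabic{section}.\arabic{equation}}

\newcommand{\CA}{$C^*$-algebra}
\newcommand{\ep}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nbar}{\overline{\mathbb N}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Extensions by simple $C^*$-algebras\\
-- A direct proof of the $KL$ classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a non-unital, $\sigma$-unital simple \CA\ with continuous scale.
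H.~Lin proved that $KL(A,M(B)/B)$ classifies the essential extensions of a
separable amenable \CA\ $A$ by $B$ up to approximate unitary equivalence, and
that every class occurs if $A$ satisfies the Universal Coefficient Theorem.
We give a short proof of both statements, without the Universal Coefficient
Theorem. It rests on a formula which turns a Cuntz pair into a homomorphism
into $M(B)/B$, and on one $2\times2$ rotation. The stable uniqueness theorem
and Kirchberg's theorems on $\mathcal O_2$ and $\mathcal O_\infty$ are not used.
\end{abstract}

\section*{Introduction}

Brown, Douglas and Fillmore \cite{BDF} classified the essential extensions of
$C(X)$ by the compact operators. For a general ideal $B$, Kasparov's group
$KK^1(A,B)$ describes extensions only up to stable equivalence, and this
can lose most of the information. Lin \cite{Lin} showed that when $B$ is
simple with continuous scale one should instead regard the Busby invariant as
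a monomorphism into the purely infinite simple algebra $M(B)/B$ and take its
$KL$-class. We give a new proof of his main result
\cite[Theorems 3.7, 4.4 and 4.5]{Lin}, in the following form.

\begin{Main}
Let $A$ be a separable amenable \CA, and let $B$ be a non-unital,
$\sigma$-unital simple \CA\ with continuous scale.

{\rm (1)} Two essential extensions $\tau_1,\tau_2:A\to M(B)/B$, both unital or
both non-unital, are approximately unitarily equivalent if and only if
$[\tau_1]=[\tau_2]$ in $KL(A,M(B)/B)$.

{\rm (2)} Every element $z$ of $KK(A,M(B)/B)$ is the class of a non-unital
essential extension. If $A$ is unital, then $z$ is the class of a unital
essential extension if and only if $z_*[1_A]=[1]$ in $K_0(M(B)/B)$.
\end{Main}

The condition on units is not displayed in \cite{Lin}, but it is necessary and
involves no loss (Remark \ref{Runit}). Part (2) does not assume the Universal
Coefficient Theorem (UCT).

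Lin's proof of (1) combines a stable uniqueness theorem (see \cite{Lstable,DE})
with the absorption of $\mathcal O_2$ and $\mathcal O_\infty$ in an ultrapower.
His proof of (2) uses the UCT, an existence theorem for separable purely
infinite targets and the $\mathcal O_2$-embedding theorem \cite{KP}. Gabe, Lin
and Ng \cite{GLN} have since obtained a finer classification, by $KK$ up to
unitary equivalence, and Ng and Wang \cite{NW1,NW2} have extended it. Those
arguments quote Gabe's form \cite[Theorems A and B]{G} of the
Kirchberg--Phillips theorem \cite{Ph}, which in turn depends on stable
uniqueness and on the $\mathcal O_2$-embedding theorem. Bouwen and Gabe
\cite{BG} classify embeddings into purely infinite simple algebras without
Kirchberg's theorems. They use instead a state-kernel extension, the
Elliott--Kucerovsky absorption theorem and a $KK$-theoretic classification of lifts.
Szab\'o \cite{Sz} has recently removed the stabilization from the stable
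uniqueness theorem, by proving that Paschke dual algebras are $K_1$-injective.

The proof below needs none of this theory. Put $Q=M(B)/B$ and fix a suitable
monomorphism $\theta$ from the unitization of $A$ into $Q$. Given a Cuntz pair
$(\alpha,\beta)$, we find an embedding $j:Q\otimes\K\to Q$ which carries
multiplication by $\beta(a)$ to multiplication by $\theta(a)$. Then
$$
\Phi=\theta+j\circ(\alpha-\beta)
$$
is a homomorphism into $Q$ with the same $KK$-class as $(\alpha,\beta)$. This
gives (2). A rotation shows that, for each finite set and each tolerance, the
approximate equivalence class of $\Phi$ is a \emph{locally constant} function
of $(\alpha,\beta)$. Applied over $[0,1]$, this says that the class depends only
on the element of $KK$. Applied over $\mathbb N\cup\{\infty\}$, it says that the
class depends only on the element of $KL$. This gives (1). Homotopies are thus
used as they come, and are never converted into operator homotopies or paths of
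unitaries. We do not recover the finer theorem of \cite{GLN}.

The contribution of this paper is the argument just described. The results of
Section 2 are essentially known, and we prove them so that no part of the
difficulty is left to a reference. The approximate dilation there is
Kirchberg's (see \cite[Section 1]{KP}). Its exact form in corona algebras is
found in work of Chand, Ng and Sutradhar (see \cite[Section 3]{NW1}) and in
\cite[Section 2]{NW2}, with the same patching argument, of the kind used in
\cite{Ar}. The group structure is obtained as in Cuntz's description of $K_0$
\cite{C1}; compare \cite{Ph,GLN}. The crossed product step in Theorem
\ref{Temb} comes from \cite{KP}. Two ideas in Section 3 also have precedents.
The existence proof in \cite{G} places a Cuntz pair inside a fixed embedding,
and the use of inverses to pass from homotopy to approximate equivalence is
familiar from \cite{Ph,D}.

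\medskip
The sections have the following contents.

\smallskip\noindent
Section 1: Preliminaries\\
We fix conventions and recall the definitions of $KK$ and $KL$.

\smallskip\noindent
Section 2: Monomorphisms into $M(B)/B$\\
We prove the dilation theorem and deduce that the classes of monomorphisms form
a group.

\smallskip\noindent
Section 3: Cuntz pairs and approximate unitary equivalence\\
We construct $\Phi$, show that its class is locally constant, and prove (1).

\smallskip\noindent
Section 4: The set ${\bf Ext}_{ap}(A,B)$\\
We prove (2) and obtain the bijection with $KL(A,M(B)/B)$.

\section{Preliminaries}

The following conventions are in force everywhere.

1) $A\ne0$ is a separable amenable (that is, nuclear) \CA, and $B$ is a
non-unital, $\sigma$-unital simple \CA\ with continuous scale. We put
$Q=M(B)/B$ and write $\pi:M(B)\to Q$ for the quotient map.

2) Homomorphisms preserve adjoints but need not be unital. The algebra $A^+$ is
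$A$ with a new unit adjoined, even when $A$ has one. The unital extension of
$\phi:A\to Q$ to $A^+$ is $\phi^+$.

3) An essential extension is a monomorphism $\tau:A\to Q$. It is \emph{unital}
if $1\in\tau(A)$ and \emph{non-unital} otherwise. So $\tau$ is non-unital
exactly when $\tau^+$ is injective.

4) We write $\phi\approx_\ep\psi$ on $\F$ if $\|\phi(a)-\psi(a)\|<\ep$ for all
$a\in\F$. As in \cite{Lin}, $\phi,\psi:A\to Q$ are \emph{approximately
unitarily equivalent} if there are unitaries $u_n\in Q$ with
$u_n\phi(a)u_n^*\to\psi(a)$ for all $a\in A$.

\begin{NN}\label{Npi}
We use continuous scale only through two facts: $B\not\cong\K$, and $Q$ is
purely infinite and simple \cite{Lcs}. By \cite{C1}, for each non-zero
$x\in Q_+$ the right ideal $\overline{xQ}$ contains a sequence of isometries
with mutually orthogonal ranges, and non-zero projections of $Q$ with the same
class in $K_0(Q)$ are equivalent. We fix isometries $r_1,r_2,\dots\in Q$ with
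mutually orthogonal ranges.
\end{NN}

\begin{NN}\label{Nau}
There is an approximate identity $\{e_n\}$ of $B$ with
$e_{n+1}e_n=e_n\ne e_{n+1}$, and it can be chosen quasicentral for any given
separable subset of $M(B)$ (see \cite{Ar}). Put $g_n=(e_{n+1}-e_n)^{1/4}$. Then
$g_ng_m=0$ for $|n-m|\ge2$, and $\sum g_n^4=1-e_1$ strictly. For a bounded
sequence $\{x_n\}$ in $M(B)$, the series $\sum g_nx_ng_n$ converges strictly, as
one sees by summing the even and odd terms separately. For $x\in M(B)$,
$$
\|g_n^2x\|\le\|(1-e_n)^{1/2}x\|\longrightarrow\|\pi(x)\|.
$$
\end{NN}

\begin{Def}\label{DKK}
Let $D$ be $\sigma$-unital. A \emph{Cuntz pair} for $(A,D)$ is a pair of
homomorphisms $\alpha,\beta:A\to M(D\otimes\K)$ with
$\alpha(a)-\beta(a)\in D\otimes\K$ for all $a$. We always extend $\alpha$ and
$\beta$ unitally to $A^+$, keeping their names. For a compact metric space $X$,
a Cuntz pair for $(A,C(X,D))$ is a family $(\alpha_x,\beta_x)_{x\in X}$ of
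Cuntz pairs for $(A,D)$ such that $\alpha_x(a)$ and $\beta_x(a)$ are strictly
continuous in $x$ and their difference is norm continuous. A homotopy is such a
family over $[0,1]$.

The group $KK(A,D)$ is the set of homotopy classes $[\alpha,\beta]$ of Cuntz
pairs. For $\phi,\psi:A\to D$ one has
$[\phi\otimes e_{11},\psi\otimes e_{11}]=[\phi]-[\psi]$. Equivalently,
$KK(A,D)=[qA,D\otimes\K]$. Here $qA$ is the ideal of the free product $A*A$
generated by the differences of the two copies of elements of $A$, and
$(\alpha,\beta)$ corresponds to the restriction $q(\alpha,\beta)$ of
$\alpha*\beta$ to $qA$. See \cite{C2} and \cite[Chapters 4 and 5]{JT}.
\end{Def}

\begin{Def}\label{DKL}
Since $A$ is amenable, there is an isomorphism
$KK(A,D)\cong\operatorname{Ext}(A,SD)$, natural in $D$, where
$SD=C_0((0,1),D)$. Up to a universal sign, it takes $[\phi]-[\psi]$ to the class
of the mapping torus of $\phi$ and $\psi$ (see \cite{Bl}). Put
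$I=SQ\otimes\K$. Let $\mathcal T\subset KK(A,Q)$ be the subgroup of stably
approximately trivial extensions. It consists of the classes of those
$\sigma:A\to M(I)/I$ which are pointwise norm limits of trivial extensions,
that is, of homomorphisms which lift to homomorphisms into $M(I)$. Following
\cite[Definition 3.5]{Lin} and \cite[Section 7]{Lfull}, we put
$$
KL(A,Q)=KK(A,Q)/\mathcal T.
$$
\end{Def}

Only the following two standard properties of $\mathcal T$ are needed. Let
$\Nbar=\mathbb N\cup\{\infty\}$. For $y\in KK(A,C(\Nbar,Q))$, let
$y_n\in KK(A,Q)$ be its image under evaluation at $n\in\Nbar$.

\begin{Lem}\label{LKL}
{\rm (1)} If $z\in\mathcal T$, then there is $y\in KK(A,C(\Nbar,Q))$ with
$y_\infty=z$ and $y_n=0$ for all $n\in\mathbb N$.

{\rm (2)} If $\phi,\psi:A\to Q$ are approximately unitarily equivalent
homomorphisms, then $[\phi]-[\psi]\in\mathcal T$.
\end{Lem}

\begin{proof}
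(1) Let $\sigma_\infty$ represent $z$ and be the limit of trivial extensions
$\sigma_n$. Together these maps form a homomorphism
$$
A\to C(\Nbar,M(I)/I)=C(\Nbar,M(I))/C(\Nbar,I)\to M(C(\Nbar,I))/C(\Nbar,I).
$$
Let $y$ be the class of this extension.

(2) The stabilized mapping torus has the Busby invariant $\sigma_{\phi,\psi}$
which sends $a$ to the image of the path
$t\mapsto((1-t)\phi(a)+t\psi(a))\otimes e_{11}$. If
$\psi_n=u_n\phi u_n^*\to\psi$ pointwise, then
$\sigma_{\phi,\psi_n}\to\sigma_{\phi,\psi}$ pointwise. Each
$\sigma_{\phi,\psi_n}$ lifts to the homomorphism given by
$t\mapsto w_t\diag(\phi(a),0)w_t^*$, where $w_t$ is a path of unitaries in
$M_2(Q)$ from $1$ to $\diag(u_n,u_n^*)$.
\end{proof}

\section{Monomorphisms into $M(B)/B$}

In this section $C$ is a non-zero unital separable amenable \CA.

\begin{Lem}\label{Lapp}
Let $\theta:C\to Q$ be a monomorphism, let $\rho:C\to Q$ be completely
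positive, and let $a_1,a_2,\dots\in C$. Then there are $v_n\in\theta(1)Q$ such
that, for $i\le n$,
\begin{equation}\label{eapp}
\|v_n^*\theta(a_i)v_n-\rho(a_i)\|<2^{-n}\quad\text{and}\quad
\|v_n^*\theta(a_i)v_{n+1}\|<2^{-n}.
\end{equation}
\end{Lem}

\begin{proof}
Fix a pure state $\omega$ of $Q$. We first show that $\rho$ is a pointwise limit
of maps of the form
\begin{equation}\label{eform}
a\mapsto\sum_{j,k}\omega(b_j^*\theta(a)b_k)\,c_j^*c_k,
\end{equation}
where $\{b_j\}$ and $\{c_j\}$ are finite families in $Q$. A sum of two such maps
has the same form: multiply the two families $\{c_j\}$ on the left by $r_1$ and
$r_2$. By amenability we may assume that $\rho=\eta\circ\sigma$, where
$\sigma:C\to M_d$ and $\eta:M_d\to Q$ are completely positive. Write the
positive matrix $(\eta(e_{jk}))$ as $w^*w$ with $w\in M_d(Q)$, and put
$c_k=\sum_lr_lw_{lk}$. Then $\rho(a)=\sum\sigma(a)_{jk}c_j^*c_k$. The functional
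$(x_{jk})\mapsto\sum\sigma(x_{jk})_{jk}$ on $M_d(C)$ is positive. Since $Q$ is
simple, the GNS representation of $\omega$ is faithful, and so is its
composition with $\theta$. By the Hahn--Banach theorem, our functional is
therefore a weak$^*$ limit of finite sums of vector functionals
$(x_{jk})\mapsto\sum\omega(b_j^*\theta(x_{jk})b_k)$. Evaluating at
$a\otimes e_{jk}$ proves the claim.

For each $n$, choose families $\{b_{n,j}\}$ and $\{c_{n,j}\}$ such that the map
\eqref{eform} is within less than $2^{-n}$ of $\rho$ on $a_1,\dots,a_n$. Let $Y$
be the countable set of all elements $b_{n,j}^*\theta(a_i)b_{m,k}$. Since
$\omega$ is pure, $\ker\omega=L+L^*$, where $L=\{l\in Q:\omega(l^*l)=0\}$
\cite[3.13.6]{Pe}. So each $y\in Y$ can be written as
$\omega(y)1+l+l'^*$ with $l,l'\in L$. List the elements of $L$ so obtained as
$l_1,l_2,\dots$, and put $h=\sum\lambda_kl_k^*l_k$, with $\lambda_k>0$ small
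enough for convergence. Then $\omega(h)=0$, so $0$ is in the spectrum of $h$.

There are isometries $s_p$ with mutually orthogonal ranges and $\|hs_p\|\to0$.
Indeed, if $0$ is isolated in the spectrum, apply \ref{Npi} to the spectral
projection at $0$. Otherwise take $s_p\in\overline{\chi_p(h)Q}$, where the
$\chi_p\ge0$ are continuous functions with disjoint supports shrinking to $0$ and
$\chi_p(h)\ne0$. Since $\lambda_kl_k^*l_k\le h$, we have $\|l_ks_p\|\to0$ for
each $k$. Hence, for $y\in Y$,
$$
s_p^*ys_q-\delta_{pq}\,\omega(y)1\to0\qquad\text{as }p,q\to\infty .
$$
Put $v_n=\sum_j\theta(1)b_{n,j}s_{p(n)}c_{n,j}$. For each $n$, the conditions
\eqref{eapp} involve only finitely many $y\in Y$, and they hold once
$p(n+1)>p(n)$ and $p(n)$ is large enough. So it suffices to let $p(n)$ increase
rapidly.
\end{proof}

\begin{thm}\label{Tdil}
Let $\theta:C\to Q$ be a monomorphism and let $\rho:C\to Q$ be completely
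positive. Then there is $v\in\theta(1)Q$ with $v^*\theta(a)v=\rho(a)$ for all
$a\in C$.
\end{thm}

\begin{proof}
Let $\{a_i\}$ be dense in the self-adjoint part of $C$, with $a_1=1$, and take
$\{v_n\}$ from Lemma \ref{Lapp}. The case $i=1$ shows that $\{v_n\}$ is bounded.
Lift it to a bounded sequence $\{V_n\}$ in $M(B)$, and choose self-adjoint lifts
$x_i$ of $\theta(a_i)$ and $y_i$ of $\rho(a_i)$. Take $\{e_n\}$ as in \ref{Nau},
quasicentral for these elements. After passing to a subsequence of $\{e_n\}$, we
may assume that for $i\le n$ the elements
$$
[g_n,x_i],\quad[g_n,y_i],\quad[g_n,V_n],\quad
g_n^2(V_n^*x_iV_n-y_i),\quad g_n^2V_n^*x_iV_{n+1}
$$
all have norm less than $2^{-n}$. Put $V=\sum g_nV_ng_n$, fix $i$, and write
$\equiv$ for equality modulo $B$. Then
\begin{align*}
V^*x_iV&\equiv V^*\sum_mg_mx_iV_mg_m
=\sum_{|n-m|\le1}g_nV_n^*g_ng_mx_iV_mg_m\\
&\equiv\sum_{|n-m|\le1}g_n^2V_n^*x_iV_mg_m^2
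\equiv\sum_ng_n^2y_ig_n^2\equiv y_i\sum_ng_n^4=y_i(1-e_1).
\end{align*}
Each congruence changes the sum by an absolutely convergent series in $B$. (In
the third one, note that the terms with $m=n-1$ are the adjoints of those with
$m=n+1$.) So $v=\theta(1)\pi(V)$ works for every $a_i$, and hence for every $a$.
\end{proof}

\begin{Def}\label{DG}
For homomorphisms $\phi,\psi:C\to Q$, write $\phi\sim\psi$ if there is $w\in Q$
with $w^*w=\phi(1)$ and $w\phi w^*=\psi$. Put
$$
\phi\oplus\psi=r_1\phi r_1^*+r_2\psi r_2^*.
$$
This operation is commutative and associative on $\sim$-classes, and
$\phi+\psi\sim\phi\oplus\psi$ whenever $\phi(1)\psi(1)=0$. Let $G(C)$ be the
semigroup of $\sim$-classes of monomorphisms $C\to Q$.
\end{Def}

\begin{Prop}\label{Pgroup}
If $G(C)$ is not empty, then it is an abelian group.
\end{Prop}

\begin{proof}
Let $\phi$ and $\psi$ be monomorphisms. Theorem \ref{Tdil} gives
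$v\in\phi(1)Q$ with $v^*\phi v=\rho$, where $\rho=\psi\oplus\psi$. Then $v$ is a
partial isometry. For $d=\phi(a)v-v\rho(a)$ one computes $d^*d=0$. So $vv^*$
commutes with $\phi(C)$, and
$$
\phi=v\rho v^*+(1-vv^*)\phi\sim\psi\oplus\big(\psi\oplus(1-vv^*)\phi\big).
$$
The last summand is injective. Thus for all $x,y\in G(C)$ there is $z$ with
$x=y+z$. If $y=y+z_0$ for one $y$, it follows that $x=x+z_0$ for all $x$. So
there is a neutral element, and there are inverses.
\end{proof}

The next theorem is also a consequence of the $\mathcal O_2$-embedding theorem.
For a corona algebra it follows quickly from Proposition \ref{Pgroup}.

\begin{thm}\label{Temb}
There is a monomorphism $C\to Q$.
\end{thm}

\begin{proof}
We first embed the cone $E=C_0((0,1],C)$. Cones are quasidiagonal \cite{V}: there
are contractive completely positive maps $\lambda_n:E\to M_{k(n)}$ which are
asymptotically multiplicative and asymptotically isometric. With $g_n$ as in
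\ref{Nau}, put $B_n=\overline{g_{2n}Bg_{2n}}$. These algebras are mutually
orthogonal, and $(x_n)\mapsto\pi(\sum x_n)$ embeds $\prod B_n/\bigoplus B_n$
in $Q$. Each $B_n$ is simple and not elementary. So, by Kadison's transitivity
theorem, $M_{k(n)}$ is a quotient of a subalgebra of $B_n$. Cones over matrix
algebras are projective \cite[Chapter 10]{Lo}. Lifting the evaluation at $1$, we
get homomorphisms $\mu_n:C_0((0,1],M_{k(n)})\to B_n$ with
$\|\mu_n(g)\|\ge\|g(1)\|$. For $f\in E$ and $s\in[0,1]$ put $f_s(t)=f(st)$, where
$f(0)=0$. The map
$$
f\mapsto\pi\Big(\sum_n\mu_n\big(s\mapsto\lambda_n(f_s)\big)\Big)
$$
is a homomorphism, because each set $\{f_s:0\le s\le1\}$ is compact. It is
injective, because $f_1=f$.

It follows that the non-unital algebra $S=C_0(\mathbb R,C)$ embeds in $Q$, and
hence so does $S^+$. Thus $G(S^+)$ is a group. Let $\iota$ be a monomorphism
representing its neutral element, and let $\gamma$ be the automorphism of $S^+$
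given by translation by $1$. From $\iota\oplus\iota\sim\iota$ we get
$\iota\gamma\oplus\iota\gamma\sim\iota\gamma$. So $\iota\gamma$ is neutral too,
and there is a unitary $u\in\iota(1)Q\iota(1)$ with $u\iota u^*=\iota\gamma$.
Therefore $\iota|_S$ extends to a homomorphism
$$
\Lambda:S\rtimes_\gamma\mathbb Z=(C_0(\mathbb R)\rtimes\mathbb Z)\otimes C\to Q.
$$
The algebra $C_0(\mathbb R)\rtimes\mathbb Z\cong C(\mathbb T)\otimes\K$ has a
full projection $p$. If $\Lambda(p\otimes a)=0$, then $\iota(f\otimes a)=0$ for
all $f\in C_0(\mathbb R)$ by fullness, and so $a=0$. Hence
$a\mapsto\Lambda(p\otimes a)$ is a monomorphism.
\end{proof}

\begin{Def}\label{DN}
Let $\theta$ be a monomorphism representing $0\in G(C)$. For any homomorphism
$\phi:C\to Q$, let $\cl\phi\in G(C)$ be the class of $\phi\oplus\theta$. Then
$\cl{\phi\oplus\psi}=\cl\phi+\cl\psi$, and if $\phi$ is injective then
$\cl\phi$ is the class of $\phi$ itself. For a finite set $\F\subset C$ and
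$\ep>0$, put
$$
N(\F,\ep)=\{\cl\phi-\cl\psi:\ \phi,\psi:C\to Q\text{ homomorphisms},\
\phi\approx_\ep\psi\text{ on }\F\}.
$$
The norm of an orthogonal sum is the maximum of the norms of the summands. Hence
$N(\F,\ep)$ is a \emph{subgroup} of $G(C)$.
\end{Def}

\begin{Lem}\label{LN}
Let $\phi,\psi:C\to Q$ be unital monomorphisms. If
$\cl\phi-\cl\psi\in N(\F,\ep)$ for all $\F$ and $\ep$, then $\phi$ and $\psi$
are approximately unitarily equivalent.
\end{Lem}

\begin{proof}
Let $\F$ be a finite subset of the unit ball containing $1$, and let $\ep<1$.
Write $\cl\phi-\cl\psi=\cl{\phi'}-\cl{\psi'}$ with $\phi'\approx_\ep\psi'$ on
$\F$. Choose a monomorphism $\chi$ with
$\cl\chi=\cl\phi-\cl{\phi'}=\cl\psi-\cl{\psi'}$. Then there are isometries
$w_1,w_2$ with
$$
w_1\phi w_1^*=\phi'\oplus\chi\approx_\ep\psi'\oplus\chi=w_2\psi w_2^*
\quad\text{on }\F .
$$
For $w=w_2^*w_1$ we get $w\phi w^*\approx_\ep\psi$ and
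$w^*\psi w\approx_\ep\phi$ on $\F$. Evaluating at $1$ shows that $w$ is
invertible and that the unitary $u=w|w|^{-1}$ satisfies $\|u-w\|<\ep$. Hence
$u\phi u^*\approx_{3\ep}\psi$ on $\F$.
\end{proof}

\section{Cuntz pairs and approximate unitary equivalence}

Fix a monomorphism $\theta:A^+\to Q$ representing $0\in G(A^+)$. Since
$\theta\oplus\theta\sim\theta$, we have $[\theta|_A]=0$ in $KK(A,Q)$. Let
$H=\ell^2(Q)$ be the standard Hilbert $Q$-module, with basis $\{\xi_n\}$. We
identify $Q\otimes\K$ with the compact operators on $H$, and $M(Q\otimes\K)$
with the adjointable ones.

\begin{Lem}\label{Lint}
Let $\beta:A^+\to M(Q\otimes\K)$ be a unital homomorphism. Then there is a
$Q$-linear map $T:H\to Q$ which preserves inner products and satisfies
$$
\theta(a)T\zeta=T\beta(a)\zeta\qquad(a\in A^+,\ \zeta\in H).
$$
\end{Lem}

\begin{proof}
Put $\xi=\sum2^{-n}\xi_nr_n^*\in H$, so that $\xi_n=2^n\xi r_n$. By Theorem
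\ref{Tdil} there is $v\in\theta(1)Q$ with
$v^*\theta(a)v=\langle\xi,\beta(a)\xi\rangle$. The elements $t_n=2^nvr_n$
satisfy
$$
t_m^*\theta(a)t_n=\langle\xi_m,\beta(a)\xi_n\rangle .
$$
Taking $a=1$, we see that they are isometries with mutually orthogonal ranges.
So $T\xi_n=t_n$ defines a $Q$-linear map which preserves inner products, and
$(T\zeta)^*\theta(a)T\zeta'=\langle\zeta,\beta(a)\zeta'\rangle$ for all
$\zeta,\zeta'\in H$. For $d=\theta(a)T\zeta-T\beta(a)\zeta$, the four terms of
$d^*d$ therefore cancel.
\end{proof}

\begin{Def}\label{Dreal}
The map $T$ need not have an adjoint, but it induces a monomorphism
$$
j:Q\otimes\K\to Q,\qquad j(x\otimes e_{mn})=t_mxt_n^*,\qquad t_n=T\xi_n .
$$
It sends the rank one operator $\zeta\langle\zeta',\cdot\,\rangle$ to
$(T\zeta)(T\zeta')^*$. Checking on such operators gives
\begin{equation}\label{ej}
\theta(a)j(k)=j(\beta(a)k),\qquad j(k)\theta(a)=j(k\beta(a))
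\qquad(k\in Q\otimes\K).
\end{equation}
A \emph{realization} of a Cuntz pair $(\alpha,\beta)$ for $(A,Q)$ is a map
$$
\Phi=\theta+j\circ(\alpha-\beta):A^+\to Q,
$$
where $j$ is induced by any $T$ satisfying the conclusion of Lemma \ref{Lint}
for $\beta$.
\end{Def}

\begin{Lem}\label{Lreal}
Let $\Phi$ be a realization of $(\alpha,\beta)$.

{\rm (1)} $\Phi$ is a homomorphism, and $[\Phi|_A]=[\alpha,\beta]$ in $KK(A,Q)$.

{\rm (2)} If $\alpha=\phi\otimes e_{11}$ and $\beta=\psi\otimes e_{11}$ on $A$,
where $\phi,\psi:A\to Q$ are homomorphisms, then
$\cl\Phi=\cl{\phi^+}-\cl{\psi^+}$.
\end{Lem}

\begin{proof}
(1) Put $\delta=\alpha-\beta$. Then
$\delta(ab)=\beta(a)\delta(b)+\delta(a)\beta(b)+\delta(a)\delta(b)$, so
\eqref{ej} shows that $\Phi$ is a homomorphism. It also shows that
$\Phi(a)j(k)=j(\alpha(a)k)$ and $j(k)\Phi(a)=j(k\alpha(a))$. Together with
\eqref{ej} and $\Phi-\theta=j\circ\delta$, this gives
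$$
q(\Phi|_A,\theta|_A)=j\circ q(\alpha,\beta).
$$
On the corner $Q\otimes e_{11}$, the map $j$ is conjugation by the isometry
$t_1$. So $j$ induces the canonical identification of $KK(A,Q\otimes\K)$ with
$KK(A,Q)$. Hence $[\alpha,\beta]=[\Phi|_A]-[\theta|_A]=[\Phi|_A]$.

(2) Here $\beta(a)\xi_1=\xi_1\psi^+(a)$, so $\theta(a)t_1=t_1\psi^+(a)$ for
$a\in A^+$. Thus $\theta'=(1-t_1t_1^*)\theta$ is a homomorphism, and
$$
\theta=t_1\psi^+t_1^*+\theta',\qquad\Phi=t_1\phi^+t_1^*+\theta'.
$$
Subtract the classes and use $\cl\theta=0$.
\end{proof}

The next proposition takes the place of the stable uniqueness theorem. The
realizations in it are not required to vary continuously.

\begin{Prop}\label{Ploc}
Let $X$ be a compact metric space and let $(\alpha_x,\beta_x)_{x\in X}$ be a
Cuntz pair for $(A,C(X,Q))$. For each $x$, let $\Phi_x$ be any realization of
$(\alpha_x,\beta_x)$. Then, for every finite set $\F\subset A^+$ and every
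$\ep>0$, the function
$$
x\mapsto\cl{\Phi_x}+N(\F,\ep)\in G(A^+)/N(\F,\ep)
$$
is locally constant.
\end{Prop}

\begin{proof}
Fix a point $o\in X$, and put $\delta_x=\alpha_x-\beta_x$ and
$b_x=\diag(\beta_o,\beta_x)$. For a positive contraction $e\in Q\otimes\K$,
consider the unitary
$$
R=\begin{pmatrix}(1-e^2)^{1/2}&-e\\ e&(1-e^2)^{1/2}\end{pmatrix}
\in1+M_2(Q\otimes\K)
$$
and the elements
$$
\Omega_x(a)=[R-1,\,b_x(a)]
+R\begin{pmatrix}\delta_o(a)&0\\0&0\end{pmatrix}
-\begin{pmatrix}0&0\\0&\delta_x(a)\end{pmatrix}R\ \in M_2(Q\otimes\K).
$$
Take $x=o$, and let $e$ run through an approximate identity of $Q\otimes\K$ which
is quasicentral for $\beta_o(A^+)$. The commutator tends to $0$, and each of the
two products tends to
$\left(\begin{smallmatrix}0&0\\ \delta_o(a)&0\end{smallmatrix}\right)$. So we can
fix $e$ such that $\|\Omega_o(a)\|<\ep$ for $a\in\F$. Now $R-1$ is compact,
$b_x(a)$ is strictly continuous in $x$, and $\delta_x(a)$ is norm continuous.
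Hence $\Omega_x(a)$ is norm continuous in $x$, and $\|\Omega_x(a)\|<\ep$ for
$a\in\F$ and all $x$ in a neighborhood of $o$.

Fix such an $x$, and let $T_o$ and $T_x$ be the maps used to define $\Phi_o$ and
$\Phi_x$. As in \ref{Dreal}, the map $T_o\oplus T_x:H\oplus H\to Q\oplus Q$
induces a monomorphism $J:M_2(Q\otimes\K)\to M_2(Q)$. It satisfies \eqref{ej}
with $\Theta=\diag(\theta,\theta)$ and $b_x$ in place of $\theta$ and $\beta$.
Moreover,
$$
\diag(\Phi_o,\theta)=\Theta+J\circ\diag(\delta_o,0),\qquad
\diag(\theta,\Phi_x)=\Theta+J\circ\diag(0,\delta_x).
$$
The element $U=1+J(R-1)$ is a unitary in $M_2(Q)$. Multiplying out, we find
$$
U\diag(\Phi_o(a),\theta(a))-\diag(\theta(a),\Phi_x(a))\,U=J(\Omega_x(a)).
$$
So $U\diag(\Phi_o,\theta)U^*\approx_\ep\diag(\theta,\Phi_x)$ on $\F$. Compose with
the embedding $(y_{il})\mapsto\sum r_iy_{il}r_l^*$ of $M_2(Q)$ in $Q$. The two
sides become homomorphisms with classes $\cl{\Phi_o}$ and $\cl{\Phi_x}$.
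Therefore $\cl{\Phi_o}-\cl{\Phi_x}\in N(\F,\ep)$.
\end{proof}

\begin{thm}\label{Tuniq}
Let $\tau_1,\tau_2:A\to Q$ be essential extensions, both unital or both
non-unital. They are approximately unitarily equivalent if and only if
$[\tau_1]=[\tau_2]$ in $KL(A,Q)$.
\end{thm}

\begin{proof}
Necessity is Lemma \ref{LKL}(2). For sufficiency, fix a finite set
$\F\subset A^+$ and $\ep>0$, and put $N=N(\F,\ep)$. By Proposition \ref{Ploc}
with $X=[0,1]$, any two realizations of homotopic Cuntz pairs have the same
class modulo $N$. So there is a well-defined function
$$
\Delta:KK(A,Q)\to G(A^+)/N,\qquad\Delta([\alpha,\beta])=\cl\Phi+N,
$$
where $\Phi$ is any realization of $(\alpha,\beta)$. Put $z=[\tau_1]-[\tau_2]$.
By Lemma \ref{Lreal}(2),
$$
\Delta(0)=N\quad\text{and}\quad\Delta(z)=\cl{\tau_1^+}-\cl{\tau_2^+}+N .
$$
By hypothesis $z\in\mathcal T$. Take $y$ from Lemma \ref{LKL}(1) and represent
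it by a Cuntz pair. Proposition \ref{Ploc} with $X=\Nbar$ gives, for large $n$,
$$
\Delta(z)=\Delta(y_\infty)=\Delta(y_n)=\Delta(0).
$$
Thus $\cl{\tau_1^+}-\cl{\tau_2^+}\in N(\F,\ep)$ for all $\F$ and $\ep$.

If the extensions are non-unital, then $\tau_1^+$ and $\tau_2^+$ are unital
monomorphisms, and Lemma \ref{LN} with $C=A^+$ finishes the proof. Suppose that
they are unital. Restriction to $A$ preserves $\sim$, $\oplus$ and injectivity.
So it defines a group homomorphism $G(A^+)\to G(A)$, which sends $\cl\phi$ to
$\cl{\phi|_A}$ and maps $N(\F,\ep)$ into $N(\F,\ep)$ for $\F\subset A$. Now
Lemma \ref{LN} applies with $C=A$.
\end{proof}

\section{The set ${\bf Ext}_{ap}(A,B)$}

\begin{Def}
Let ${\bf Ext}_{ap}(A,B)$ be the set of approximate unitary equivalence classes
of non-unital essential extensions of $A$ by $B$. For unital $A$, let
${\bf Ext}^{u}_{ap}(A,B)$ be the corresponding set for unital essential
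extensions.
\end{Def}

\begin{thm}\label{Texist}
Every $z\in KK(A,Q)$ is the class of a non-unital essential extension. If $A$ is
unital, then $z$ is the class of a unital essential extension if and only if
$z_*[1_A]=[1_Q]$ in $K_0(Q)$.
\end{thm}

\begin{proof}
Let $\Phi$ be a realization of a Cuntz pair representing $z$, and put
$\tau=(\Phi\oplus\theta)|_A$. Then $\tau$ is injective because $\theta$ is. It is
non-unital because $\tau(A)r_3=0$. By Lemma \ref{Lreal}(1), $[\tau]=z$.

Now let $A$ be unital. The condition on $z$ is clearly necessary. If it holds,
then $[\tau(1_A)]=[1_Q]$, and by \ref{Npi} there is an isometry $w$ with
$ww^*=\tau(1_A)$. The extension $w^*\tau w$ is unital and essential, and its
class is $z$.
\end{proof}

\begin{thm}\label{Tbij}
The map $\tau\mapsto[\tau]$ induces a bijection
$$
\Gamma:{\bf Ext}_{ap}(A,B)\to KL(A,M(B)/B).
$$
If $A$ is unital, it also induces a bijection from ${\bf Ext}^{u}_{ap}(A,B)$ onto
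the image in $KL(A,M(B)/B)$ of $\{z\in KK(A,Q):z_*[1_A]=[1_Q]\}$.
\end{thm}

\begin{proof}
Both maps are well defined and injective by Theorem \ref{Tuniq}, and surjective
by Theorem \ref{Texist}.
\end{proof}

\begin{Remark}\label{Runit}
A unital extension is never approximately unitarily equivalent to a non-unital
one, although $\tau$ and $r_1\tau r_1^*$ always have the same $KK$-class. So the
two kinds have to be separated. For arbitrary essential extensions $\tau_1$ and
$\tau_2$, Theorem \ref{Tuniq} says that $[\tau_1]=[\tau_2]$ in $KL(A,Q)$ if and
only if $r_1\tau_1r_1^*$ and $r_1\tau_2r_1^*$ are approximately unitarily
equivalent.
\end{Remark}

\begin{Remark}
Following Dadarlat \cite{D}, $KL(A,Q)$ is now often defined as $KK(A,Q)/Z$, where
$Z$ consists of the elements satisfying the conclusion of Lemma \ref{LKL}(1).
That lemma gives $\mathcal T\subset Z$. The sufficiency part of Theorem
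\ref{Tuniq} used only that $[\tau_1]-[\tau_2]\in Z$. By Theorem \ref{Texist},
every element of $Z$ is such a difference of non-unital extensions, so Lemma
\ref{LKL}(2) gives $Z\subset\mathcal T$. Hence the theorems hold with either
definition. When $A$ satisfies the UCT, this group is also the quotient of
$KK(A,Q)$ by the pure extensions of $K$-groups, as recalled in
\cite[Definition 3.5]{Lin}.
\end{Remark}

\end{document}
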